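\documentclass[a4paper,aps,preprint,nofootinbib,prd]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\begin{document}

\title{Neutrino Masses and Mixing from Two Parameters in an Axion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a KSVZ axion model in which colored mediators generate Majorana neutrino masses, and a modular $S_4$ symmetry reduces these masses and the lepton mixing to two real parameters. The model has a single heavy quark. This gives domain wall number one, and it forces the one-loop mass matrix into the form $m_0(\va\vb^T+\vb\va^T)$. Two moduli at symmetric positions place $\va$ and $\vb$ at $45^\circ$, so that $m_1=0$ and $m_2/m_3=3-2\sqrt2$ for any mediator masses. This derives the empirical $\sqrt2$ relation between the mass splittings that JUNO supports. The mixing matrix depends on a third modulus and is obtained in closed form. If that modulus lies on the CP-symmetric arc, $\theta_{13}$ fixes it and the model predicts $\sin^2\theta_{12}=0.294$, $\sin^2\theta_{23}=0.538$ and $\delta_{\rm CP}=180^\circ$. All six oscillation parameters are then within $1.6\sigma$ of a December 2026 global fit. Releasing the modulus from the arc adds one parameter and brings all six within $0.5\sigma$. Including the charged leptons, the model has five (or six) real flavor parameters, compared with thirteen in the modular $S_3$ axion model of Kang and Okada. The proton is stable, no heavy relic survives, and the axion can be post-inflationary dark matter with $E/N=2/3$.
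\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) gives no mass to neutrinos, contains no dark matter (DM), and leaves the smallness of strong CP violation unexplained. A Peccei-Quinn (PQ) symmetry and its axion~\cite{PQ} can remove the last two difficulties. In the KSVZ realization~\cite{KSVZ} this requires new colored fermions, and it is natural to ask whether they also generate neutrino masses. They can do so at one loop with color octets~\cite{MaOhata}, at two loops with color triplets~\cite{Batra}, or through a one-loop Dirac mass~\cite{BatraDirac}. These constructions leave the flavor structure free.

Kang and Okada~\cite{KO} constrained that structure by adding a modular symmetry~\cite{Feruglio}, with finite group $S_3$, to the two-loop model. A Dirac version followed~\cite{KKO}. The holomorphic model of Ref.~\cite{KO} fits the data with thirteen real lepton parameters, not counting the mediator masses. It also has two heavy quarks of zero hypercharge. These lead to domain walls and to a stable fractionally charged relic unless the PQ symmetry is broken before inflation.

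Without reference to the axion, the most economical modular lepton models known to us have six real parameters. One uses a single modulus~\cite{DLY}. The others are the modular Littlest Seesaw models~\cite{DKLL,LMS,Shang,Hao}, which place three moduli at fixed points and keep three parameters in the neutrino sector. Flavon versions of the Littlest Seesaw fix a phase and keep two, or one if a ratio of couplings is chosen by hand~\cite{LS}. They predict the TM$_1$ value $\sin^2\theta_{12}=0.318$, which is now $2.6\sigma$ above the global fit~\cite{Valencia}. In all Littlest Seesaw models the ratio $m_2/m_3$ is set by a ratio of free couplings.

That ratio has recently attracted attention. Alikhanov~\cite{Alikhanov} observed that the data, including those of JUNO~\cite{JUNO}, obey
\begin{equation}
\frac{\sqrt{\Delta m^2_{31}}+\sqrt{\Delta m^2_{21}}}{\sqrt{\Delta m^2_{31}}-\sqrt{\Delta m^2_{21}}}=\sqrt2 ,
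\label{eq:root2}
\end{equation}
and asked for a field-theoretic derivation. Textures and spectra that obey this relation have been constructed~\cite{Saad}. We know of no earlier derivation from a symmetry.

In this work we give a color-mediated axion model in which Eq.~(\ref{eq:root2}) follows from the symmetry and its vacuum. The neutrino masses, the three mixing angles and both CP phases then depend on one mass scale and one angle. We also solve the three-parameter extension in which the remaining modulus is unrestricted.

Several ingredients are known. The one-loop topology is that of the generalized scotogenic model~\cite{GenScot}. The spectrum of a matrix $\va\vb^T+\vb\va^T$ is familiar from the minimal linear seesaw~\cite{Gavela}. The identification of PQ symmetry with lepton number in a colored loop appears in Ref.~\cite{MaOhata}, and decaying heavy quarks appear in Refs.~\cite{Batra,BatraDirac}. We take the use of several moduli from Refs.~\cite{MultiMod,LMS}, the fixed-point alignments from Ref.~\cite{DKLL}, and the charged-lepton weights from Ref.~\cite{NPPT}. The new results are the symmetry origin of the mass ratio, the mixing pattern and its sum rules, and their realization with a single KSVZ quark.

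Section II defines the model. Section III derives the masses and mixing and compares them with data. Lepton flavor violation is considered in Sec.~IV and the axion in Sec.~V, and Sec.~VI concludes. The appendices contain the loop integral, the modular forms, and the alternative discrete choices.

\section{Framework}

We write all fermions as left-handed Weyl fields. The SM is extended by one vector-like quark $(\Psi,\Psi^c)$, the PQ scalar $\sigma$, and two colored scalar doublets $\eta_A$ and $\eta_B$. Their charges are given in Table~\ref{tab:fields}.

\begin{table}[tb]
\begin{tabular}{|c||c|c|c|c|c|c||c|c|c|}\hline\hline
 & $L$ & $e^c$ & $\mu^c$ & $\tau^c$ & $\Psi$ & $\Psi^c$ & $\sigma$ & $\eta_A$ & $\eta_B$\\\hline
$SU(3)_c$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm3$ & $\bar{\bm3}$ & $\bm1$ & $\bm3$ & $\bar{\bm3}$\\
$SU(2)_L$ & $\bm2$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm2$ & $\bm2$\\
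$U(1)_Y$ & $-\frac12$ & $1$ & $1$ & $1$ & $-\frac13$ & $\frac13$ & $0$ & $\frac16$ & $\frac56$\\
$X$ & $\frac12$ & $-\frac12$ & $-\frac12$ & $-\frac12$ & $-1$ & $0$ & $1$ & $-\frac12$ & $\frac12$\\
$S_4$ & $\bm3$ & $\bm1'$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1'$\\
$(k,k_A,k_B)$ & $0$ & $(4,0,0)$ & $(4,0,0)$ & $(2,0,0)$ & $0$ & $0$ & $0$ & $(0,4,0)$ & $(0,0,4)$\\\hline
\end{tabular}
\caption{Gauge charges, PQ charge $X$, $S_4$ representations and modular weights. The SM quarks and the Higgs doublet $H$ are neutral under the PQ and flavor symmetries.}
\label{tab:fields}
\end{table}

There are three moduli, $\tau$, $\tau_A$ and $\tau_B$. The flavor symmetry consists of the triples $(\gamma,\gamma_A,\gamma_B)$ of modular transformations that have a common image $g$ in $\bar\Gamma/\bar\Gamma(4)\simeq S_4$. A field transforms as
\begin{equation}
\Phi\to(c\tau+d)^{-k}(c_A\tau_A+d_A)^{-k_A}(c_B\tau_B+d_B)^{-k_B}\rho(g)\,\Phi .
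\end{equation}
This is the symmetry that remains when three modular $S_4$ groups are broken to their diagonal subgroup~\cite{MultiMod}, and we take it as our starting point. As in the holomorphic case of Ref.~\cite{KO}, the Yukawa couplings are holomorphic modular forms, the kinetic terms are minimal, and any superpartners are decoupled.

Each factor $\bar\Gamma(4)$ acts on one modulus alone. A coupling of weight zero in some modulus is therefore a holomorphic function on a compact modular curve, and so is independent of that modulus. At level four there is exactly one triplet of weight two, $Y^{(2)}_{\bm3}$, and there are exactly two of weight four, $Y^{(4)}_{\bm3}$ and $Y^{(4)}_{\bm3'}$~\cite{PP}. Apart from the SM quark couplings, the Yukawa Lagrangian is then
\begin{align}
-{\cal L}_Y={}&\sum_{i=1}^3(H^\dagger L_i)\left[\alpha_\tau Y^{(2)}_{\bm3,i}(\tau)\,\tau^c+\alpha_\mu Y^{(4)}_{\bm3,i}(\tau)\,\mu^c+\alpha_e Y^{(4)}_{\bm3',i}(\tau)\,e^c\right]\nonumber\\
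&+\sum_{i=1}^3Y^{(4)}_{\bm3,i}(\tau_A)\,(L_i\eta_A)\left(\beta_A\Psi^c+\beta_r d^c_r\right)
+\beta_B\sum_{i=1}^3Y^{(4)}_{\bm3',i}(\tau_B)\,(L_i\eta_B)\Psi\nonumber\\
&+\zeta\,\sigma\Psi\Psi^c+h_r(H^\dagger Q_r)\Psi^c+{\rm h.c.}
\label{eq:lag}
\end{align}
Here $r$ labels the quark families, and $\Psi^c$ is defined as the combination of antitriplets that couples to $\sigma\Psi$. The list is complete. Since $\eta_{A,B}$ have half-integer $X$, each must couple to one lepton and one colored fermion, and the gauge charges leave only the terms in the second line. The three $\alpha$'s can be made real and positive by rephasing $e^c$, $\mu^c$ and $\tau^c$.

All scalars are in one-dimensional representations of $S_4$, so the potential carries no lepton flavor. Assigning lepton number $-1$ to $\eta_A$ and $\eta_B$, we find a single term that violates it:
\begin{equation}
{\cal V}\supset\lambda_5\,(H^\dagger\eta_A)(H^\dagger\eta_B)+{\rm h.c.}
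\label{eq:l5}
\end{equation}
Its coefficient is a $\bm1'$ of weights $(0,4,4)$. An example is $\sum_iY^{(4)}_{\bm3',i}(\tau_A)Y^{(4)}_{\bm3,i}(\tau_B)$, which is nonzero in the vacuum below. The colored scalars have positive squared masses $m_A^2$ and $m_B^2$. We write $\langle H^0\rangle=v=174$~GeV, $\langle\sigma\rangle=v_\sigma/\sqrt2$ and $M=|\zeta|v_\sigma/\sqrt2$.

We assume that $\tau_A$ sits at a fixed point of order two and that $\tau_B$ lies close to a cusp:
\begin{equation}
\tau_A=2+i,\qquad \tau_B=-1-\frac1{\tau'},\qquad {\rm Im}\,\tau'\gtrsim6 .
\label{eq:vac}
\end{equation}
The value of $\tau'$ affects only the overall neutrino mass scale, up to exponentially small terms. For $\tau$ we consider two cases: the CP-symmetric arc $|\tau|=1$, and the whole upper half-plane. The arc is a natural location, since simple modular and CP invariant potentials have their minima on it~\cite{Stab}. As in Refs.~\cite{KO,LMS}, we do not construct a potential for the moduli.

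\section{Lepton Flavor Structure and Radiative Neutrino Masses}

The three triplets are polynomials in the Jacobi theta constants. Define
\begin{equation}
(y_1,y_2,y_3)=(\theta_2^2,\ \theta_4^2,\ i\theta_3^2),\qquad y_1^2+y_2^2+y_3^2=0,
\label{eq:y}
\end{equation}
where the second equation is Jacobi's identity, and let $d_i=y_j^2-y_k^2$ for cyclic $(i,j,k)$. As verified in Appendix~\ref{app:forms},
\begin{equation}
Y^{(2)}_{\bm3,i}=\frac{y_1y_2y_3}{y_i},\qquad
Y^{(4)}_{\bm3,i}=\frac{y_1y_2y_3}{y_i}\,d_i,\qquad
Y^{(4)}_{\bm3',i}=y_1y_2y_3\,y_i .
\label{eq:forms}
\end{equation}
In the vacuum (\ref{eq:vac}) the same appendix gives
\begin{equation}
y(\tau_A)\propto(1,-1,-\sqrt2\,i),\qquad y(\tau_B)\propto(\sqrt{1-\epsilon^2},\,i,\,-\epsilon),
\label{eq:yvac}
\end{equation}
with $|\epsilon|\simeq4e^{-\pi{\rm Im}\tau'/2}\lesssim3\times10^{-4}$. We drop $\epsilon$ until Sec.~\ref{sec:corr}. After canonical normalization, the couplings of $L$ to $\eta_A\Psi^c$ and to $\eta_B\Psi$ are $h_A\va$ and $h_B\vb$, with unit vectors
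\begin{equation}
\va=\frac1{\sqrt2}(1,1,0)^T,\qquad \vb=\frac1{\sqrt2}(e^{-i\pi/4},e^{i\pi/4},0)^T,\qquad \va^\dagger\vb=\frac1{\sqrt2}.
\label{eq:ab}
\end{equation}
The phase of $\vb$ has been chosen to make the overlap real. At ${\rm Im}\,\tau'=6$ one has $|h_B|\simeq\sqrt2\,(2\,{\rm Im}\,\tau')^2|\epsilon\beta_B|\simeq0.07|\beta_B|$.

\subsection{Neutrino masses}

The heavy quark is a Dirac fermion, so its mass insertion joins a $\Psi^c$ vertex to a $\Psi$ vertex. The loop is closed by $\eta_A$ and $\eta_B$ through Eq.~(\ref{eq:l5}). It therefore contains one $\va$ and one $\vb$. Up to an unphysical overall phase, Appendix~\ref{app:loop} gives
\begin{equation}
m_\nu=m_0\,(\va\vb^T+\vb\va^T),\qquad
m_0=\frac{3\,|\lambda_5h_Ah_B|\,v^2M}{16\pi^2}\,I(M^2,m_A^2,m_B^2).
\label{eq:mnu}
\end{equation}
A seesaw with two Majorana fermions would instead give $m\,\va\va^T+m'\vb\vb^T$, with a free complex ratio $m'/m$. The Dirac nature of the KSVZ quark removes those two real parameters.

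For any unit vectors with real overlap $\va^\dagger\vb\ge0$, the vectors $\va\pm\vb$ are orthogonal and have squared norms $2(1\pm\va^\dagger\vb)$. The identity
\begin{equation}
\va\vb^T+\vb\va^T=\tfrac12(\va+\vb)(\va+\vb)^T-\tfrac12(\va-\vb)(\va-\vb)^T
\end{equation}
then shows that the nonzero masses are $m_0(1\pm\va^\dagger\vb)$. With Eq.~(\ref{eq:ab}) we obtain $m_\nu=\sum_km_k\,u_ku_k^T$, where
\begin{equation}
u_1=\begin{pmatrix}0\\0\\1\end{pmatrix},\quad
u_2=\frac1{\sqrt2}\begin{pmatrix}e^{-i\pi/8}\\-e^{i\pi/8}\\0\end{pmatrix},\quad
u_3=\frac1{\sqrt2}\begin{pmatrix}e^{-i\pi/8}\\e^{i\pi/8}\\0\end{pmatrix},
\label{eq:u}
\end{equation}
and
\begin{equation}
\boxed{\ m_1=0,\qquad m_{2,3}=m_0\left(1\mp\frac1{\sqrt2}\right),\qquad
\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=17-12\sqrt2=0.029437\ }
\label{eq:masses}
\end{equation}
The hierarchy is normal, and Eq.~(\ref{eq:root2}) is the statement $(m_3+m_2)/(m_3-m_2)=1/\va^\dagger\vb$. The ratio depends on no coupling, on no mediator mass, and not on $\tau$. The global fit of Ref.~\cite{Valencia} gives $0.02961\pm0.00033$.

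The scale is also reasonable. For $m_A=m_B=M$ one has $I=1/(2M^2)$, and
\begin{equation}
m_0=29~{\rm meV}\times\frac{|\lambda_5|}{0.1}\,\frac{|h_Ah_B|}{10^{-3}}\,\frac{10^9~{\rm GeV}}{M}.
\label{eq:bench}
\end{equation}

\subsection{Charged leptons and the mixing matrix}

Let $c_\tau$, $c_\mu$ and $c_e$ be the three columns of the charged-lepton Yukawa matrix in Eq.~(\ref{eq:lag}). Their normalizations are fixed by the three masses, with $\alpha_e\ll\alpha_\mu\ll\alpha_\tau$. Up to squared mass ratios, which we evaluate in Sec.~\ref{sec:corr}, the eigenvectors $w_\tau,w_\mu,w_e$ of $\sum_\alpha c_\alpha c_\alpha^\dagger$ follow from Gram-Schmidt orthogonalization in this order. Thus $w_\tau\propto Y^{(2)}_{\bm3}$, while $w_e$ is orthogonal to both $Y^{(2)}_{\bm3}$ and $Y^{(4)}_{\bm3}$. From Eqs.~(\ref{eq:y}) and (\ref{eq:forms}),
\begin{equation}
\sum_iy_i^3\,Y^{(2)}_{\bm3,i}=y_1y_2y_3\sum_iy_i^2=0,\qquad
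\sum_iy_i^3\,Y^{(4)}_{\bm3,i}=y_1y_2y_3\sum_iy_i^2d_i=0 .
\end{equation}
Hence
\begin{equation}
w_\tau\propto(y_1^{-1},y_2^{-1},y_3^{-1})^T,\qquad w_e\propto(\bar y_1^3,\bar y_2^3,\bar y_3^3)^T .
\label{eq:w}
\end{equation}

We trade $\tau$ for two real variables $t$ and $\phi$:
\begin{equation}
\frac{\theta_4^2(\tau)}{\theta_2^2(\tau)}=e^{t+i\phi}.
\label{eq:tphi}
\end{equation}
The arc $|\tau|=1$ has $t=0$ (Appendix~\ref{app:forms}). Rescaling $y$, we may set $y_{1,2}=e^{\mp(t+i\phi)/2}$, so that $y_3^2=-2\cosh(t+i\phi)$ and $|y_3|^2=2R$. Here and below,
\begin{gather}
R=\sqrt{\cosh^2t-\sin^2\phi},\qquad D_e=\cosh3t+4R^3,\qquad D_\tau=1+4R\cosh t,\nonumber\\
\xi_e=3\phi+\frac\pi4,\qquad \xi_\tau=\phi+\frac\pi4 .
\end{gather}
The vectors in Eq.~(\ref{eq:w}) have squared norms $D_\tau/(2R)$ and $2D_e$.

The left-handed mass eigenstates are $w_\alpha^T\ell$ and $u_k^T\nu$, so the PMNS matrix is $U_{\alpha k}=u_k^\dagger w_\alpha$. Equations~(\ref{eq:u}) and (\ref{eq:w}) give
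\begin{align}
|U_{e1}|^2&=\frac{4R^3}{D_e},&
U_{e2}&=-\frac1{\sqrt{D_e}}\sinh\frac{3t-i\xi_e}2,&
U_{e3}&=\frac1{\sqrt{D_e}}\cosh\frac{3t-i\xi_e}2,\nonumber\\
|U_{\tau1}|^2&=\frac1{D_\tau},&
U_{\tau2}&=2\sqrt{\frac R{D_\tau}}\sinh\frac{t+i\xi_\tau}2,&
U_{\tau3}&=2\sqrt{\frac R{D_\tau}}\cosh\frac{t+i\xi_\tau}2 .
\label{eq:U}
\end{align}
We use the standard parameterization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The angles, the Jarlskog invariant $J=-{\rm Im}(U_{e2}U_{\tau3}U_{e3}^*U_{\tau2}^*)$, and the effective mass $\langle m_{ee}\rangle=|m_2U_{e2}^2+m_3U_{e3}^2|$ are
\begin{gather}
s_{13}^2=\frac{\cosh3t+\cos\xi_e}{2D_e},\qquad
\tan^2\theta_{12}=\frac{\cosh3t-\cos\xi_e}{8R^3},\qquad
c_{13}^2c_{23}^2=\frac{2R(\cosh t+\cos\xi_\tau)}{D_\tau},\label{eq:angles}\\
J=-\frac{R\,(\sinh3t\,\sin\xi_\tau+\sinh t\,\sin\xi_e)}{D_eD_\tau},\qquad
\langle m_{ee}\rangle=\frac{m_0}{D_e}\left|\cosh(3t-i\xi_e)+\frac1{\sqrt2}\right| .\label{eq:J}
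\end{gather}
The Dirac phase follows from $J$ together with
\begin{equation}
\frac1{D_\tau}=s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2-2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta_{\rm CP}.
\label{eq:cosd}
\end{equation}
In the convention of Ref.~\cite{KO}, the Majorana phase is given by
\begin{equation}
\alpha_{21}+2\delta_{\rm CP}=\arg(U_{e2}^2/U_{e3}^2)=2\arg(\sinh3t-i\sin\xi_e).
\end{equation}

\subsection{Determination of the modulus}
\label{sec:unique}

We now show that $\theta_{12}$ and $\theta_{13}$ fix $(t,\phi)$ up to the sign of $t$. The predictions therefore do not depend on a choice of branch. Define the measured quantities
\begin{equation}
K=\frac{|U_{e1}|^2}{1-|U_{e1}|^2},\qquad P=\frac{|U_{e2}|^2-|U_{e3}|^2}{|U_{e2}|^2+|U_{e3}|^2}.
\end{equation}
Over the $3\sigma$ ranges of Ref.~\cite{Valencia}, $1.96<K<2.33$ and $0.84<P<0.88$. By Eq.~(\ref{eq:U}), $K=4R^3/\cosh3t$, and we must solve
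\begin{align}
-\cos(3\phi+\pi/4)&=P\cosh3t,\label{eq:E1}\\
\sin^2\phi&=F(t)\equiv\cosh^2t-\left(\tfrac14K\cosh3t\right)^{2/3}.\label{eq:E2}
\end{align}
Both equations are even in $t$, so we take $t\ge0$.

Equation~(\ref{eq:E1}) requires $\cosh3t<1/0.84$, hence $t<0.21$. It also places $\phi$ within $11^\circ$ of $45^\circ$, $165^\circ$ or $285^\circ$. On this range of $t$ we have $\sinh2t\le2.06\,t$, $\tanh3t\ge2.65\,t$ and $(K\cosh3t/4)^{2/3}>0.62$. Therefore, for $t>0$,
\begin{equation}
F'(t)=\sinh2t-2\left(\tfrac14K\cosh3t\right)^{2/3}\tanh3t<0 .
\end{equation}
It follows that $F\le F(0)<0.38$. In addition, $F>1-[2.33/(4\times0.84)]^{2/3}>0.21$. The window around $165^\circ$ has $\sin^2\phi<0.20$, and the window around $285^\circ$ has $\sin^2\phi>0.80$, so both are excluded. The upper half of the first window has $\sin^2\phi\ge1/2$ and is excluded too. Only $34^\circ<\phi<45^\circ$ remains.

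In this interval Eq.~(\ref{eq:E1}) reads $\phi=\frac\pi4-\frac13\arccos(P\cosh3t)$, which increases with $t$ until it reaches $45^\circ$. Equation~(\ref{eq:E2}) gives a decreasing $\phi$ that stays below $45^\circ$. The two curves cross at most once, and they cross if and only if
\begin{equation}
K\le4\cos^3\phi_0,\qquad \phi_0\equiv\frac\pi4-\frac13\arccos P .
\label{eq:bound}
\end{equation}
Equality holds exactly when $t=0$. Since $\sin\xi_e$ and $\sin\xi_\tau$ are positive here, Eq.~(\ref{eq:J}) shows that this is also the condition for $J=0$.

Equation~(\ref{eq:bound}) is a lower bound on the solar angle. At fixed $\theta_{13}$, the quantity $x=1-|U_{e1}|^2$ increases with $\theta_{12}$, and $P=1-2s_{13}^2/x$. Then
\begin{equation}
\frac{d}{dx}\ln\frac{K}{4\cos^3\phi_0}=-\frac1{x(1-x)}+\frac{\tan\phi_0}{x}\sqrt{\frac{1-P}{1+P}}<0 .
\end{equation}
Thus $\theta_{12}$ is smallest when CP is conserved. Above this minimum, Eqs.~(\ref{eq:angles})--(\ref{eq:cosd}) are sum rules that give $\theta_{23}$, $\cos\delta_{\rm CP}$ and $\langle m_{ee}\rangle/m_0$ in terms of $\theta_{12}$ and $\theta_{13}$.

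\subsection{Numerical results}

No scan is needed. Every model entry in Table~\ref{tab:res} follows by substituting the listed inputs into the formulas above. The value $m_0=29.35$~meV is the weighted average obtained from the two mass splittings of Ref.~\cite{Valencia}. It gives $m_2=8.60$~meV, $m_3=50.1$~meV and $\sum m_\nu=2m_0=58.7$~meV.

\begin{table}[tb]
\setlength\tabcolsep{0.18cm}
\begin{tabular}{c||c|c||c|c}\hline
 & $\tau$ on the arc & free $\tau$ & Ref.~\cite{Valencia} & NuFIT 7.0~\cite{NuFIT}\\\hline\hline
$m_0$ [meV] & 29.35 & 29.35 & &\\
$\phi$ & $34.67^\circ$ & $35.49^\circ$ & &\\
$t$ & $0$ & $0.067$ & &\\
$\tau$ & $-0.280+0.960i$ & $-0.296+0.991i$ & &\\\hline
$s_{12}^2$ & 0.2944 & 0.3033 & $0.3033^{+0.0057}_{-0.0056}$ & $0.3039^{+0.0054}_{-0.0055}$\\
$s_{13}^2$ & 0.02213 & 0.02213 & $0.02212^{+0.00054}_{-0.00055}$ & $0.02240^{+0.00052}_{-0.00057}$\\
$s_{23}^2$ & 0.5376 & 0.5437 & $0.546^{+0.017}_{-0.024}$ & $0.480^{+0.076}_{-0.015}$\\
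$\delta_{\rm CP}$ [deg] & 180 & 204.5 & $194^{+22}_{-20}$ & $207^{+24}_{-38}$\\
$\Delta m^2_{21}$ [$10^{-5}$ eV$^2$] & 7.390 & 7.390 & $7.42\pm0.07$ & $7.451^{+0.071}_{-0.069}$\\
$\Delta m^2_{31}$ [$10^{-3}$ eV$^2$] & 2.510 & 2.510 & $2.506^{+0.016}_{-0.014}$ & $2.514\pm0.015$\\\hline
$\alpha_{21}$ [deg] & 180 & 177 & &\\
$\langle m_{ee}\rangle$ [meV] & 1.37 & 1.95 & &\\\hline
$\chi^2$, Ref.~\cite{Valencia} & 3.4 & 0.5 & &\\
$\chi^2$, Ref.~\cite{NuFIT} & 5.1 & 1.8 & &\\\hline
\end{tabular}
\caption{The two-parameter and three-parameter solutions, compared with two global fits for normal ordering (NuFIT in its ATM-IC23 variant). Each $\chi^2$ is the sum of the six squared pulls, using the $1\sigma$ error on the relevant side. It neglects correlations and the non-Gaussian shapes of the $\theta_{23}$ and $\delta_{\rm CP}$ profiles.}
\label{tab:res}
\end{table}

\subsubsection{Modulus on the arc: two parameters}

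For $t=0$ we have $R=\cos\phi$, and the angles reduce to
\begin{equation}
\boxed{\ s_{13}^2=\frac{\cos^2\!\left(\frac{3\phi}2+\frac\pi8\right)}{1+4\cos^3\phi},\quad
\tan^2\theta_{12}=\frac{\sin^2\!\left(\frac{3\phi}2+\frac\pi8\right)}{4\cos^3\phi},\quad
c_{13}^2c_{23}^2=\frac{4\cos\phi\,\cos^2\!\left(\frac\phi2+\frac\pi8\right)}{1+4\cos\phi}\ }
\label{eq:arc}
\end{equation}
On the branch selected in Sec.~\ref{sec:unique}, the reactor angle fixes $\phi=34.67^\circ\pm0.15^\circ$. As a check on the arithmetic, the central value has $\cos\phi=0.82244$, $\cos\xi_e=-0.85726$ and $\cos\xi_\tau=0.17932$. The predictions are
\begin{equation}
s_{12}^2=0.2944\pm0.0016,\qquad s_{23}^2=0.5376\pm0.0015,\qquad \delta_{\rm CP}=\alpha_{21}=180^\circ,
\end{equation}
where the errors come from $\theta_{13}$. Two parameters thus describe six measured quantities, with $\chi^2\simeq3.4$ for the fit of Ref.~\cite{Valencia}. The largest pull is $-1.6\sigma$, in $\theta_{12}$.

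\subsubsection{Free modulus: three parameters}

If $t$ is free, the central values of $\theta_{12}$ and $\theta_{13}$ give $|t|=0.067$ and $\phi=35.49^\circ$. The sum rules then predict
\begin{equation}
s_{23}^2=0.544,\qquad \delta_{\rm CP}=180^\circ\pm24.5^\circ,
\end{equation}
where the upper sign corresponds to $t>0$. For $t>0$ every pull relative to Ref.~\cite{Valencia} is below $0.5\sigma$. Raising $s_{12}^2$ by $1\sigma$, to $0.3090$, moves the predictions to $s_{23}^2=0.548$ and $|\delta_{\rm CP}-180^\circ|\simeq31^\circ$. At the central value of $\theta_{13}$, no value of $\tau$ gives $s_{12}^2$ below $0.294$ within the allowed range.

Both solutions lie in the second octant. The NuFIT variant that includes the tabulated atmospheric likelihoods prefers the first octant, with $s_{23}^2=0.480^{+0.025}_{-0.015}$~\cite{NuFIT}. Our values are outside its $1\sigma$ interval and inside its $3\sigma$ range, $0.442$ to $0.579$. The discrete choices in the model were made with the data in view (see Appendix~\ref{app:other}), so the decisive tests are future measurements. JUNO aims at a precision of about $0.5\%$ on $s_{12}^2$~\cite{JUNOprec}, which is enough to separate the two solutions.

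\subsection{Size of the corrections}
\label{sec:corr}

\emph{Distance from the cusp.} Equation~(\ref{eq:yvac}) gives $|\va^\dagger\vb|^2=\frac12+{\cal O}(|\epsilon|^2)$. The massless direction tilts by an angle $|\epsilon|$, so the entries of $U$ change by at most about $3\times10^{-4}$.

\emph{Charged-lepton masses.} In the Gram-Schmidt basis the Yukawa matrix is triangular. The leading rotations that complete its diagonalization have angles
\begin{equation}
\frac{m_\mu^2}{m_\tau^2}\left|\frac{w_\tau^\dagger c_\mu}{w_\mu^\dagger c_\mu}\right|,\qquad
\frac{m_e^2}{m_\mu^2}\left|\frac{w_\mu^\dagger c_e}{w_e^\dagger c_e}\right| .
\end{equation}
At the two points in Table~\ref{tab:res}, the first ratio of overlaps is about $0.1$ and the second is below $1.1$. The angles are therefore below $4\times10^{-4}$ and $3\times10^{-5}$.

\emph{Higher loops.} Treat the couplings as spurions for separate rephasings of $\eta_A$, of $\eta_B$, and of all leptons. Let $n_A$, $n_B$ and $n_5$ be the net powers of the $\eta_A$ Yukawa couplings, of $h_B$, and of $\lambda_5$ in a contribution to $m_\nu$. Covariance requires $n_A+n_B=2$ and $n_A=n_B=-n_5$, so $n_A=n_B=1$. All Yukawa couplings of $\eta_A$, including those to $d^c_r$, point along $\va$. At the lowest order in the lepton couplings, the structure (\ref{eq:mnu}) therefore holds to all orders in the gauge, quark and scalar interactions, which change only $m_0$. Any other structure needs an extra lepton Yukawa coupling together with its conjugate. We estimate its relative size as $|h|^2\ln(\Lambda/M)/(16\pi^2)\sim10^{-4}$ for couplings $|h|\sim0.03$ and a cutoff $\Lambda$ up to the Planck scale. Running due to the tau Yukawa coupling is smaller still.

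\emph{Higher-dimensional operators.} The PQ symmetry forbids $LLHH$. The allowed operator $LLHH\sigma^*/\Lambda^2$ contributes less than $10^{-7}$~eV for $\Lambda\gtrsim10^{16}$~GeV and $v_\sigma\sim10^{11}$~GeV.

All these effects are well below the present experimental errors. Non-minimal kinetic terms are not controlled by modular symmetry~\cite{Kahler}. Their absence is an assumption here, as it is in the models with which we compare.

\section{Lepton Flavor Violation and $g-2$}

The couplings $h_A$ and $h_B$ induce charged-lepton dipole moments at one loop. The colored scalars do not couple to $e^c$, $\mu^c$ or $\tau^c$, so there is no chiral enhancement. For mediators of common mass $M$, the usual dipole expressions~\cite{TomaVicente} give the order-of-magnitude estimates
\begin{equation}
{\rm BR}(\mu\to e\gamma)\sim\frac{3\alpha_{\rm em}}{64\pi}\left(\frac{3|h|^2}{G_FM^2}\right)^2\sim10^{-35},\qquad
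|\Delta a_\mu|\sim\frac{3|h|^2m_\mu^2}{16\pi^2M^2}\sim10^{-25}
\end{equation}
at the benchmark (\ref{eq:bench}). Neither is observable. The lepton PQ charges are family universal, so the axion has no flavor-changing lepton couplings at tree level.

\section{The Axion and Dark Matter}

\subsection{Axion couplings}

Write $\sigma=(v_\sigma+\rho)e^{ia/v_\sigma}/\sqrt2$. If $n$ color triplets receive their masses from $\sigma$, removing the phase from the mass terms shifts the QCD angle by $n\,a/v_\sigma$. The potential then has $N_{\rm DW}=n$ minima around the vacuum circle, however the PQ charges are normalized. The model of Ref.~\cite{KO} has $n=2$. Here $n=1$, so
\begin{equation}
{\cal L}\supset\frac{a}{f_a}\frac{g_s^2}{32\pi^2}G\tilde G,\qquad f_a=v_\sigma,\qquad N_{\rm DW}=1 ,
\end{equation}
and the strong CP problem is solved in the usual way. All colored fermions are flavor singlets of weight zero, so the modular symmetry has no QCD anomaly.

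The charged leptons have vector-like PQ charges and do not contribute to the electromagnetic anomaly. Hence $E/N=6Q_\Psi^2=2/3$. Using the chiral results $m_a=5.70(7)\,\mu{\rm eV}\,(10^{12}\,{\rm GeV}/f_a)$ and $g_{a\gamma\gamma}=\alpha_{\rm em}[E/N-1.92(4)]/(2\pi f_a)$~\cite{Grilli}, we find
\begin{equation}
|g_{a\gamma\gamma}|\simeq2.6\times10^{-14}~{\rm GeV}^{-1}\left(\frac{m_a}{100~\mu{\rm eV}}\right).
\end{equation}
This is $0.65$ times the coupling in Ref.~\cite{KO} at the same mass.

The transformation $e^{2\pi iX}$ is unbroken by $\langle\sigma\rangle$ and by QCD. Leptons and colored scalars are odd under it, and all other fields are even. A decaying proton would have to produce an odd number of leptons, by conservation of angular momentum. The proton is therefore stable against all PQ-invariant operators. Electroweak instantons change baryon number by three units and do not affect this conclusion.

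\subsection{Relic abundance}

The heavy quark decays to $QH$ through $h_r$, with a width of order $|h_r|^2M/(16\pi)$. Each colored scalar decays to an antilepton and a real or virtual heavy quark or antiquark. At the benchmark (\ref{eq:bench}), these decays occur long before nucleosynthesis even for $|h_r|\sim10^{-6}$. No colored or charged relic survives. We assume that the moduli are heavy and settle in their vacuum during inflation, so that flavor breaking produces no defects.

The PQ symmetry may then be broken after inflation. Each string bounds a single wall, and the network collapses at the QCD transition~\cite{VE}. The DM abundance fixes $m_a$ without a free misalignment angle. Published simulations for $N_{\rm DW}=1$ give $45$ to $65~\mu$eV from strings alone~\cite{Benabou}, or $95$ to $450~\mu$eV with other extrapolations~\cite{Saikawa}. The combined range corresponds to
\begin{equation}
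f_a\simeq(1.3\text{--}13)\times10^{10}~{\rm GeV},\qquad |g_{a\gamma\gamma}|\simeq(1\text{--}12)\times10^{-14}~{\rm GeV}^{-1}.
\end{equation}
The benchmark mass $M=10^9$~GeV then requires $|\zeta|\sim0.01$ to $0.1$. Breaking the PQ symmetry before inflation remains possible as well.

\section{Conclusions}

We have built a color-mediated axion model in which one heavy quark gives both $N_{\rm DW}=1$ and a neutrino mass matrix with a single overall coefficient. With the modular $S_4$ vacuum (\ref{eq:vac}), the spectrum is $m_1=0$ and $m_2/m_3=3-2\sqrt2$, which is the empirical relation (\ref{eq:root2}). With the remaining modulus on the unit arc, one angle determines the whole mixing matrix through Eq.~(\ref{eq:arc}).

The lepton sector then has five real flavor parameters: three charged-lepton couplings, $m_0$ and $\phi$. The model of Ref.~\cite{KO} has thirteen, and the most economical modular models known to us have six. Relative to Ref.~\cite{KO}, we also use three colored multiplets instead of six, need no extra $Z_2$, and obtain a viable post-inflationary cosmology. The price is a larger flavor group and three moduli. The positions of the moduli and the minimal kinetic terms are assumptions. The charged-lepton hierarchy and the quality of the PQ symmetry are not explained.

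The model would be excluded by an inverted hierarchy, by a ratio $\Delta m^2_{21}/\Delta m^2_{31}$ different from $0.02944$, by $\theta_{23}$ in the first octant, or by nearly maximal CP violation. The two-parameter version further requires $\sin^2\theta_{12}=0.294\pm0.002$ and $\delta_{\rm CP}=180^\circ$. JUNO, DUNE and Hyper-Kamiokande can test these statements.

\appendix

\section{One-loop integral}
\label{app:loop}

Let $\varphi_A$ and $\varphi_B$ be the components of $\eta_A$ and $\eta_B$ with electric charges $-1/3$ and $+1/3$. After symmetry breaking, and absorbing signs and phases into the couplings,
\begin{equation}
-{\cal L}\supset M\Psi\Psi^c+h_A(\va^T\nu)\Psi^c\varphi_A+h_B(\vb^T\nu)\Psi\varphi_B+\lambda_5v^2\varphi_A\varphi_B+{\rm h.c.}
\end{equation}
We work to leading order in $v^2/m_{A,B}^2$. In Euclidean space, the $\Psi\Psi^c$ propagator is $M/(k^2+M^2)$, and the $\varphi_A\varphi_B$ propagator is $-\lambda_5^*v^2/[(k^2+m_A^2)(k^2+m_B^2)]$. Contracting one $h_A$ vertex with one $h_B$ vertex and summing over three colors gives $m_0(\va^T\nu)(\vb^T\nu)$, up to a phase. This equals $\frac12\nu^Tm_\nu\nu$ with $m_\nu$ as in Eq.~(\ref{eq:mnu}), where
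\begin{equation}
I=\int_0^\infty\frac{s\,ds}{(s+M^2)(s+m_A^2)(s+m_B^2)}=\frac{G(m_A^2)-G(m_B^2)}{m_A^2-m_B^2},\qquad
G(s)=\frac{s\ln(s/M^2)}{s-M^2}.
\end{equation}
The integral is finite and positive, and equals $1/(2M^2)$ for equal masses. Contractions of two $h_A$ vertices or of two $h_B$ vertices vanish by conservation of color and charge.

\section{Modular $S_4$ forms}
\label{app:forms}

With $q=e^{i\pi\tau}$, the theta constants are $\theta_2=\sum_nq^{(n+1/2)^2}$, $\theta_3=\sum_nq^{n^2}$ and $\theta_4=\sum_n(-1)^nq^{n^2}$. Their classical transformation laws give
\begin{equation}
y(\tau+1)=i\,(y_1,-y_3,y_2),\qquad y(-1/\tau)=-i\tau\,(y_2,y_1,y_3).
\label{eq:ytrans}
\end{equation}
Under $T:\tau\to\tau+1$, it follows that $y_1y_2y_3\to i\,y_1y_2y_3$ and $d\to(d_1,d_3,d_2)$. Under $S:\tau\to-1/\tau$, $y_1y_2y_3\to(-i\tau)^3y_1y_2y_3$ and $d\to\tau^2(d_2,d_1,d_3)$. Hence the forms (\ref{eq:forms}) have the stated weights and transform with
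\begin{equation}
\rho_{\bm3}(T)=\begin{pmatrix}1&0&0\\0&0&-1\\0&1&0\end{pmatrix},\qquad
\rho_{\bm3}(S)=-\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad \bm3'=\bm1'\otimes\bm3 ,
\end{equation}
where both generators act as $-1$ on $\bm1'$. These real orthogonal matrices generate the rotation group of the cube, so $\sum_iL_iY_{\bm3,i}$ is an $S_4$ singlet and $\sum_iL_iY_{\bm3',i}$ is a $\bm1'$. The names $\bm3$ and $\bm3'$ are interchanged relative to Ref.~\cite{PP}.

At $\tau=i$ one has $\theta_2=\theta_4$, so $y\propto(1,1,\sqrt2\,i)$. Applying $T$ twice gives $y(\tau_A)$ in Eq.~(\ref{eq:yvac}). There $d\propto(3,-3,0)$, and $Y^{(4)}_{\bm3}\propto(1,1,0)$.

Next let $\epsilon=\theta_2^2(\tau')/\theta_3^2(\tau')\simeq4e^{i\pi\tau'/2}$, so that $y(\tau')\propto(\epsilon,\sqrt{1-\epsilon^2},i)$. Applying $S$ and then $T^{-1}$ gives $y(\tau_B)$ in Eq.~(\ref{eq:yvac}). Up to ${\cal O}(\epsilon)$, the directions at this point are $Y^{(4)}_{\bm3'}\propto(1,i,0)$ and $Y^{(4)}_{\bm3}\propto(0,0,1)$.

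Finally, let $z=\theta_4^2/\theta_2^2$. It obeys $z(-1/\tau)=1/z(\tau)$ and $z(-\bar\tau)=\overline{z(\tau)}$. On the arc $-1/\tau=-\bar\tau$, so $|z|=1$ and $t=0$. The values of $\tau$ in Table~\ref{tab:res} follow from the classical series $q=\ell+2\ell^5+\cdots$, where $2\ell=(1-\kappa)/(1+\kappa)$ and $\kappa^4=z^2/(1+z^2)$.

\section{Other discrete choices}
\label{app:other}

Suppose that $\tau_A$ is any image of $i$ and that $\tau_B$ is near any cusp. Then $\va$ is along a permutation of $(1,\pm1,0)$, and $\vb$ is along a permutation of $(1,\pm i,0)$. If the two zeros are in different positions, $|\va^\dagger\vb|=1/2$ and $m_2/m_3=1/3$. Otherwise the pair is related to Eq.~(\ref{eq:ab}) by permutations and sign changes, which are $S_4$ transformations up to an overall sign. The mass ratio can therefore take only two values, and the viable vacuum is unique up to symmetry.

The three triplets can be assigned to the charged leptons in six ways. The vector $w_e$ depends only on which two of them couple to $\mu^c$ and $\tau^c$. We show that the two pairs not used in the text cannot give the observed $|U_{e1}|^2\simeq0.68$ for any $\tau$. Write $l_i=|y_i|^2$. By Eq.~(\ref{eq:y}), these are the sides of a triangle.

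For the pair $Y^{(4)}_{\bm3}$, $Y^{(4)}_{\bm3'}$, one finds $w_e\propto\bar y$. Then $|U_{e1}|^2=l_3/(l_1+l_2+l_3)\le1/2$.

For the pair $Y^{(2)}_{\bm3}$, $Y^{(4)}_{\bm3'}$, one finds $(w_e)_i\propto\bar y_i\bar d_i$, with $|d_i|^2=2l_j^2+2l_k^2-l_i^2$. Normalize $l_1+l_2=1$ and put $\Delta=l_1-l_2$, so that $|\Delta|\le l_3$. Then
\begin{equation}
K=\frac{l_3|d_3|^2}{l_1|d_1|^2+l_2|d_2|^2}=\frac{4l_3\,(1+\Delta^2-l_3^2)}{1-5\Delta^2+8l_3^2}\le\frac{4l_3}{1+3l_3^2}\le\frac2{\sqrt3},
\end{equation}
and $|U_{e1}|^2<0.54$.

It remains to interchange the roles of $\mu^c$ and $\tau^c$ in Eq.~(\ref{eq:lag}). This leaves the determination of $(t,\phi)$ unchanged but gives $w_\tau\propto Y^{(4)}_{\bm3}$. Evaluating $c_{13}^2c_{23}^2=|u_3^\dagger w_\tau|^2$ at the two points of Table~\ref{tab:res} gives $s_{23}^2\simeq0.39$ and $0.38$. Both are well below the $3\sigma$ limit of $0.44$.

\end{document}
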